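\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\f}{\mathfrak f}
\newcommand{\z}{\mathfrak z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tT}{\widetilde T}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Lifetime of coexistence under random catastrophes]{Competitive Lotka--Volterra systems with random catastrophes: time averages on all scales and the lifetime of coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-type logistic population with binomial catastrophes of Ferragu, Marguet and Smadi. Under moment conditions, they found its time averages after an invasion when first the carrying capacity $K$ and then the horizon tend to infinity. They left the time scale $\ln K$ open. We remove the moment conditions and describe the averages uniformly over all horizons. For nonzero invasion fitnesses, their limit holds along $t_K\to\infty$ if and only if $t_K$ is negligible compared with the lifetime of the community. This lifetime is asymptotically exponential. Under coexistence its scale is $K^{\gamma+o(1)}$, where $\gamma$ is the least of four explicit Cram\'er exponents, and generically we obtain the prefactor. We also classify the limiting system for all signs of the fitnesses, zero included.
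\end{abstract}

\maketitle

\section{Introduction}

Models of infinite populations predict that competing types either coexist or exclude one another. A finite population eventually disappears, so such a prediction can hold only during a certain window of time. Catastrophes can make this window short.

Our main result identifies the window for the model of Ferragu, Marguet and Smadi \cite{FMS}. These authors showed that the large-population limit is governed by two averaged invasion fitnesses $\f_{12}$ and $\f_{21}$. Their Theorem 3.14 transfers this to the finite population: after a mutant has invaded, the time average over $[0,t]$ approaches an explicit point $\z$ when first $K\to\infty$ and then $t\to\infty$. It assumes a negative moment for the survival probability of the resident, and it relies on a result that requires second logarithmic moments. They ask what happens on the scale $\ln K$. We assume only that each type is viable on its own. For nonzero fitnesses, we prove that the average over $[0,t_K]$, with $t_K\to\infty$, tends to $\z$ \emph{exactly} when $t_K=o(m_K)$, where $m_K$ is the lifetime scale of the community (Theorem \ref{main}).

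Power laws for the lifetime of one species under catastrophes appear in Lande \cite{Lande}; see \cite{Sch} for simulations of the logistic case. The closest rigorous result we know is that of Prodhomme and Strickler \cite{PS}. For a cooperative epidemic in a switching environment, they show that the mean extinction time is $K^{p^*+o(1)}$. Here the types compete, the densities jump, and we also obtain the limit law and the prefactor. For infinite populations, time averages of Lotka--Volterra systems with L\'evy noise were studied by comparison arguments in \cite{BMYY,LW}. Sharp classifications are given in \cite{NY} for nondegenerate diffusions and in \cite{BL} for switching, and a general method for critical cases is given in \cite{NS}.

More precisely, a type can be lost in two ways. It may suffer a run of catastrophes while its competitor also declines. Or it may suffer a run of catastrophes that spares its competitor, which then keeps up its pressure. Each way has a Cram\'er exponent, and the least of the four governs the lifetime of coexistence. Unlike the classification of \cite{FMS}, this lifetime depends on the joint law of the survival probabilities, and not only on its marginals.

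The proofs rest on one estimate (Lemma \ref{noise}): up to extinction, the logarithms of the population sizes obey the equations of the limiting system, with an error that is $o(t)$ uniformly in $K$. We combine it with several known ideas. These are the iteration of bounds on time averages \cite{LW}, a weighted logarithmic distance \cite{Gop}, loss of memory in metastability \cite{CGOV}, negative powers as Lyapunov functions \cite{PS}, and implicit renewal theory \cite{Goldie}.

Section \ref{model} recalls the model, Section \ref{results} states the results and Section \ref{proofs} proves them. The Appendix contains a tail estimate for L\'evy processes.

\section{Model}\label{model}

Throughout, $\{i,j\}=\{1,2\}$ and $|z|=z_1+z_2$. Fix $\lambda_i,\mu_i,\beta_{ij}\ge0$, $\beta_{ii},r>0$ and a law $\kappa$ on $(0,1)^2$. The population sizes are $N=(N^1,N^2)$, and $Z^K=N/K$. An individual of type $i$ gives birth at rate $\lambda_i$ and dies at rate $\mu_i+\beta_{i1}Z^{1,K}+\beta_{i2}Z^{2,K}$. At the $k$th time $T_k$ of a Poisson process of rate $r$, an independent pair $(\Theta_{1,k},\Theta_{2,k})$ of law $\kappa$ is drawn, and $N^i$ jumps from $n$ to
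\[B_{i,k}(n)=\#\{m\le n:U_{i,k,m}\le\Theta_{i,k}\},\]
where the $U_{i,k,m}$ are independent and uniform on $(0,1)$. We drop the index $k$ for a generic catastrophe. Let $\tau_i$ be the extinction time of type $i$, and $\tau=\tau_1\wedge\tau_2$.

Put $a_i=\lambda_i-\mu_i$. The limiting process $Z=Z^\infty$ solves
\begin{equation}\label{ode}
\dot Z^i=Z^i(a_i-\beta_{i1}Z^1-\beta_{i2}Z^2)
\end{equation}
between catastrophes, and $Z^i$ is multiplied by $\Theta_{i,k}$ at time $T_k$. By \cite[Lemma 3.1]{FMS}, if $Z^K_0\to Z_0$, then $Z^K\to Z$ in probability, uniformly on bounded time intervals.

Our only standing assumption is that of \cite{FMS}:
\[\bar a_i:=a_i+r\E[\ln\Theta_i]>0,\qquad i=1,2.\]
Set $c_i=\beta_{ij}/\beta_{jj}$ and $d=1-c_1c_2$. The L\'evy processes
\[\xi^i_t=a_it+\sum_{T_k\le t}\ln\Theta_{i,k},\qquad \Lambda^i=\xi^i-c_i\xi^j\]
have means $\bar a_i$ and $\f_{ij}:=\bar a_i-c_i\bar a_j$ at time $1$. Note that $d\bar a_i=\f_{ij}+c_i\f_{ji}$. When $\f_{12}\vee\f_{21}>0$, define $\z$ by
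\[\z_i=\frac{\f_{ij}}{d\beta_{ii}}\quad\text{if }\f_{12},\f_{21}>0,\qquad\qquad
(\z_i,\z_j)=\Big(\frac{\bar a_i}{\beta_{ii}},0\Big)\quad\text{if }\f_{ij}>0\ge\f_{ji}.\]

Rare mutants are described by a branching process $X$. It has birth rate $\lambda_2$ and death rate $\mu_2+\beta_{21}Z^1_t$, where $Z_0=(z,0)$, and it undergoes the catastrophes of type $2$. Put
\[G_t=\int_0^te^{\xi^1_s}ds,\qquad W_t(z)=e^{-\xi^2_t}(1+\beta_{11}zG_t)^{c_2},\qquad I(z)=\int_0^\infty W_t(z)\,dt .\]
Given the catastrophes, one individual has on average $1/W_t$ descendants at time $t$. By Kendall's formula \cite{Ken}, applied between catastrophes, it has at least one with probability $(W_t+\lambda_2\int_0^tW_s\,ds)^{-1}$.

If $\f_{21}>0$, then $W_t$ decays exponentially and $I(z)<\infty$. Since $\xi^1$ increases at speed at most $a_1$, we have $e^{\xi^1_t}\le C(1+G_t)$, so $W_t(z)\ge C_z^{-1}e^{-\Lambda^2_t}$ for $z>0$. Hence $I(z)=\infty$ a.s.\ if $\f_{21}\le0$ \cite[Theorem 1]{BY}. In both cases, the extinction probability of $X$ from $n$ individuals is
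\begin{equation}\label{h}
h(z,n)=\E\Big[\Big(1-\frac1{\lambda_2I(z)}\Big)^n\Big].
\end{equation}

\section{Results}\label{results}

\subsection{Long term behaviour of the limiting system}

Let $\bar Z_t=t^{-1}\int_0^tZ_s\,ds$. We say that \emph{type $i$ wins} if $\bar Z^i_t\to\bar a_i/\beta_{ii}$ and $t^{-1}\ln Z^j_t\to\f_{ji}<0$.

\begin{theo}\label{limit}
Let $Z_0\in(0,\infty)^2$. The following statements hold almost surely.
\begin{enumerate}
\item If $\f_{12}\vee\f_{21}>0$, then $\bar Z_t\to\z$ and $t^{-1}\ln Z^i_t\to\f_{ij}\wedge0$ for $i=1,2$.
\item If $\f_{ji}<0=\f_{ij}$, then type $i$ wins.
\item If $\f_{12},\f_{21}<0$, then exactly one type wins, unless
\begin{equation}\label{exc}
a_1=a_2,\qquad\Theta_1=\Theta_2\ \text{a.s.},\qquad(\beta_{21}-\beta_{11})Z^1_0=(\beta_{12}-\beta_{22})Z^2_0 .
\end{equation}
Under \eqref{exc}, the ratio $Z^1/Z^2$ is constant and $\bar Z_t\to\beta^{-1}\bar a$.
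\item If $\f_{12}=\f_{21}=0$, then neither $Z^i$ tends to $0$, and $\beta_{11}\bar Z^1_t+\beta_{12}\bar Z^2_t\to\bar a_1$.
\end{enumerate}
Moreover, if $\f_{12},\f_{21}>0$, then $Z_t$ converges in law to the unique stationary law $\pi$ on $(0,\infty)^2$.
\end{theo}

Propositions 3.7 and 3.8 of \cite{FMS} treat nonzero fitnesses. They assume $a_1/a_2\ne\bar a_1/\bar a_2$ in case (3), and $\E[(\ln\Theta_i)^2]<\infty$ for the averages. Condition \eqref{exc} describes the only true exception.

\subsection{The finite population on all time scales}

For processes $A^K$, we write $A_t=o_*(t)$ if, for every $\eta>0$,
\[\lim_{R\to\infty}\limsup_{K\to\infty}\P\big(|A^K_t|>R+\eta t\ \text{for some }t\big)=0 .\]
In this subsection and the next, $Z^K_0$ ranges over a compact subset of $(0,\infty)^2$, and the statements are uniform in $Z^K_0$.

\begin{theo}\label{uniform}
Assume $\f_{12}\vee\f_{21}>0$. For $i=1,2$,
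\begin{align}
\int_0^tZ^{i,K}_s\,ds&=\z_i\,(t\wedge\tau)+\frac{\bar a_i}{\beta_{ii}}\,(t\wedge\tau_i-t\wedge\tau)+o_*(t),&&t\ge0,\label{avg}\\
\ln\frac{N^i_t\vee1}{K}&=(\f_{ij}\wedge0)\,t+o_*(t),&&t\le\tau_i.\label{logsize}
\end{align}
In probability, $\tau_i/\ln K$ tends to $1/|\f_{ij}|$ if $\f_{ij}<0$, and to $\infty$ otherwise.
\end{theo}

Taking $\beta_{12}=\beta_{21}=0$ covers a type living alone.

\subsection{The lifetime of coexistence}

Define
\[\gamma_i=\sup\{p\ge0:\E[e^{-p\xi^i_1}]\le1\},\qquad\gamma_{ij}=\sup\{p\ge0:\E[e^{-p\Lambda^i_1}]\le1\},\qquad
\gamma=\min(\gamma_1,\gamma_2,\gamma_{12},\gamma_{21}).\]
The $\gamma_i$ are finite. When $\f_{12},\f_{21}>0$, we have $\gamma>0$ if and only if both $\Theta_i$ have a finite negative moment.

\begin{theo}\label{life}
Assume $\f_{12},\f_{21}>0$. There are numbers $m_K$, not depending on $Z^K_0$, such that:
\begin{enumerate}
\item $\tau/m_K$ converges in law to an exponential variable of mean one;
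\item $m_K/\ln K\to\infty$ and $\ln m_K/\ln K\to\gamma$;
\item if $t_K\to\infty$ and $t_K=O(m_K)$, the law of $Z^K_{t_K}$ given $\tau>t_K$ converges to $\pi$.
\end{enumerate}
The same holds for type $i$ living alone, with its own scale $m^{(i)}_K$, exponent $\gamma_i$ and stationary law $\pi_i$. If $\f_{ji}<0<\f_{ij}$ and both types are present initially, then $\tau_i/m^{(i)}_K$ also converges to an exponential variable of mean one.
\end{theo}

For example, take $a_1=a_2=2$, $r=1$, $c_1=c_2=1/2$, and let both $\Theta_i$ be uniform on $(0,1)$. Then $\gamma_i=1/2$. If $\Theta_1=\Theta_2$, then $\gamma_{ij}=1$ and $\gamma=1/2$. If they are independent, then $\gamma_{ij}$ solves $(1-p^2)(1+p/2)=1$, so $\gamma=\sqrt2-1$.

\begin{prop}\label{pref}
Assume $\f_{12},\f_{21}>0$ and $\E[\Theta_1^{-p}+\Theta_2^{-p}]<\infty$ for some $p>\gamma$. Suppose that exactly one of the four exponents equals $\gamma$, and label the types so that it is $\gamma_2$ or $\gamma_{21}$. In the second case, suppose that $\Lambda^2$ does not take all its values in a lattice. Then $H(z)=\lim_nn^\gamma h(z,n)$ exists and is $C^1$ on $(0,\infty)$, and
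\[\frac{K^\gamma}{m_K}\longrightarrow\int z_2^{1-\gamma}\big(\gamma\beta_{22}H(z_1)-\beta_{12}z_1H'(z_1)\big)\,\pi(dz)\in(0,\infty).\]
For type $2$ alone, if $\E[\Theta_2^{-p}]<\infty$ for some $p>\gamma_2$, then
\[K^{\gamma_2}/m^{(2)}_K\longrightarrow\gamma_2\beta_{22}\,\big(\lim_nn^{\gamma_2}h(0,n)\big)\int z^{1-\gamma_2}\pi_2(dz)\in(0,\infty).\]
\end{prop}

\subsection{Arrival of a mutant}\label{secmut}

Now let $N_0=(\lfloor z_0K\rfloor,1)$ with $z_0>0$. Put $\tT_z=\inf\{t:N^2_t\ge zK\}$ and $\P^K_z=\P(\,\cdot\mid\tT_z<\infty)$.

\begin{prop}\label{invasion}
If $\f_{21}\le0$, then $\tau_2$ is tight and $\P(\tT_z<\infty)\to0$ for all $z>0$. If $\f_{21}>0$ and $0<z<\z_2$, then
\[\P(\tT_z<\infty)\longrightarrow\E\big[1/(\lambda_2I(z_0))\big]>0 .\]
In the second case, under $\P^K_z$, the state $Z^K_{\tT_z}$ is tight in $(0,\infty)^2$ and $\tT_z/\ln K\to1/\f_{21}$ in probability. Moreover, in probability and locally uniformly in $t$,
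\[\frac{\ln(N^2_{t\ln K}\vee1)}{\ln K}\to(\f_{21}t)\wedge1,\qquad
\frac{\ln(N^1_{t\ln K}\vee1)}{\ln K}\to\Big(1+(\f_{12}\wedge0)\big(t-1/\f_{21}\big)^+\Big)^+ .\]
\end{prop}

The invasion probability and the invasion time were found in \cite[Proposition 3.12]{FMS} under a negative moment condition. The piecewise affine exponents are the analogue of those of \cite{CMT} in a constant environment.

\begin{theo}\label{main}
Let $t_K\to\infty$.
\begin{enumerate}
\item If $\f_{21}\le0$, then $t_K^{-1}\int_0^{t_K}Z^K_s\,ds\to(\bar a_1/\beta_{11},0)$ in probability if and only if $t_K=o(m^{(1)}_K)$.
\item Let $\f_{21}>0$ and $0<z<\z_2$. Under $\P^K_z$, the conclusions of Theorems \ref{uniform} and \ref{life} hold for the process restarted at $\tT_z$. The convergence
\[\frac1{t_K}\int_0^{t_K}Z^K_{\tT_z+s}\,ds\longrightarrow\z\quad\text{in $\P^K_z$-probability}\]
holds if and only if $t_K=o(m_K)$ when $\f_{12}>0$, and if and only if $t_K=o(m^{(2)}_K)$ when $\f_{12}<0$. When $\f_{12}=0$, it holds for $t_K=O(\ln K)$.
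\item If $\f_{12}<0<\f_{21}$, then $\tau_1/\ln K\to1/\f_{21}+1/|\f_{12}|$ in $\P^K_z$-probability.
\end{enumerate}
\end{theo}

Letting $t_K$ grow arbitrarily slowly recovers the iterated limits of \cite[Theorem 3.14]{FMS}. Two questions remain open. We do not find the lifetimes when $\f_{12}=0<\f_{21}$, although \eqref{avg} covers that case. We also do not find the prefactor of $m_K$ outside the hypotheses of Proposition \ref{pref}, for instance when two exponents tie.

\section{Proofs}\label{proofs}

We write $Z$ for $Z^K$, where $K=\infty$ is allowed, and $\cL$ for the generator. Constants $C$ do not depend on $K$. ``With high probability'' means with probability tending to one as $K\to\infty$. For $K=\infty$ we set $\tau_i=\infty$, and $o_*(t)$ means $o(t)$ almost surely.

\subsection{Estimates on the discrete population model}

For a large constant $L$, let $\zeta=\inf\{t:|Z_t|>L\}$, $\hat\tau_i=\tau_i\wedge\zeta$ and $\hat\tau=\tau\wedge\zeta$. We call $\{|z|\le L\}$ the box.

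\begin{lemma}\label{box}
Let $L$ be large and $|Z_0|\le L-1$. With high probability, $\zeta=\infty$ and $N$ dies out. For $K=\infty$, we have $\zeta=\infty$.
\end{lemma}

\begin{proof}
The total birth rate is at most $C|n|$, and the total death rate is at least $|n|^2/(CK)$. This settles $K=\infty$. It also gives $L_0$ such that $\cL e^{|n|}\le0$ for $|n|\ge L_0K$, so that $\cL e^{|n|}\le CKe^{L_0K}$ everywhere. For $L\ge L_0+2$, Dynkin's formula yields $\P(\zeta\le e^K)\le CKe^{-K}$.

Given the catastrophes, $N^i_1$ has mean at most $N^i_0e^{\xi^i_1}$. So $C\ln K$ catastrophes in $[0,1]$, with both marks below a suitable $\theta_0<1$, kill a population in the box with probability at least $1/2$. They occur with probability at least $e^{-(\ln K)^2}$. Hence $N$ dies out before time $e^K$ with high probability.
\end{proof}

We may therefore assume $\zeta=\infty$ when proving a statement involving $o_*$. We use two further facts. First, when $1\le N^i<M$, type $i$ is wiped out at rate at least $r\E[(1-\Theta_i)^M]$. So, from any initial state,
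\begin{equation}\label{occ}
\E\int_0^\infty\ind_{\{1\le N^i_s<M\}}ds\le C_M .
\end{equation}
Second, at a catastrophe let $\sigma_m$ be the rank of the $m$th survivor of type $i$, and let $\Xi_i=\sup_m\Theta_i\sigma_m/m$. Since $1+n\le\sigma_{1+B_i(n)}$,
\begin{equation}\label{bin}
\frac{\Theta_i}{\Xi_i}\le\frac{1+B_i(n)}{1+n}\le1,\qquad\frac{1+B_i(n)}{1+n}\to\Theta_i\ \text{a.s.},\qquad\E[\Xi_i^p\mid\Theta_1,\Theta_2]\le C_p\quad(p>0).
\end{equation}
The last bound is Doob's inequality for the reverse martingale $\Theta_i\sigma_m/m$.

Put $x^i=\ln((N^i\vee1)/K)$, or $x^i=\ln Z^i$ if $K=\infty$, and $y^i_t=\beta_{ii}\int_0^tZ^i_s\,ds$. Define the error $\cE^i$ by
\begin{equation}\label{id}
x^i_t=x^i_0+F^i_t-y^i_t,\qquad F^i_t=\bar a_it-c_iy^j_t+\cE^i_t,\qquad t\le\hat\tau_i,
\end{equation}
and keep $\cE^i$ constant after $\hat\tau_i$. Let $\|\cE\|_t=\max_i\sup_{s\le t}|\cE^i_s|$.

\begin{lemma}\label{noise}
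For every $\eta>0$,
\[\sum_{k\ge0}\ \sup_{K\le\infty}\ \sup_{|z|\le L}\P_z\big(\|\cE\|_{2^k}>\eta2^k\big)<\infty .\]
\end{lemma}

\begin{proof}
A centred L\'evy process $Y$ satisfies $\sum_k\P(\sup_{t\le2^k}|Y_t|>\eta2^k)<\infty$. This follows from the strong law and the second Borel--Cantelli lemma, applied to the increments over the disjoint intervals $[2^k,2^{k+1}]$. It settles $K=\infty$, where $\cE^i_t=\xi^i_t-\bar a_it$.

For finite $K$, replace $\ln(n\vee1)$ by $\ln(1+n)$, which costs at most $\ln2$. In the box, births and deaths give $\ln(1+N^i)$ the drift $a_i-\beta_{i1}Z^1-\beta_{i2}Z^2+O(1/N^i)$. They also contribute a martingale $\mathcal M$ with $\E[\mathcal M_t^2]\le Ct$. If the $k$th catastrophe finds $N^i\ge M$, it contributes $\ln\Theta_{i,k}$, up to an error at most
\[D_k(M)=\sup_{n\ge M}\Big|\ln\frac{1+B_{i,k}(n)}{\Theta_{i,k}(1+n)}\Big| .\]
These variables are i.i.d.\ in $k$. By \eqref{bin}, $D(0)\le|\ln\Theta_i|+\ln\Xi_i$ is integrable, and $\E[D(M)]\to0$ as $M\to\infty$. For $t\le\hat\tau_i$ we obtain
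\[|\cE^i_t|\le\ln2+|\xi^i_t-\bar a_it|+|\mathcal M_t|+\frac{Ct}M+\sum_{T_k\le t}D_k(M)+Q .\]
Here $Q$ collects the drift errors and the catastrophe errors incurred while $1\le N^i<M$, so $\E[Q]\le C_M$ by \eqref{occ}. Choose $M$ with $C/M+r\E[D(M)]<\eta/2$. Apply the first paragraph to $\xi^i$ and to $\sum D_k(M)$, both centred. Doob's and Markov's inequalities bound the probabilities for $\mathcal M$ and $Q$ by $C2^{-k}$.
\end{proof}

In particular $\|\cE\|_t=o_*(t)$, uniformly over the box. The Markov property at the times $(t-2^k)^+$ also shows that, for each $\eta>0$, the variable
\[R_t=\max_i\sup_{s\le t}\big(|\cE^i_t-\cE^i_s|-\eta(t-s)\big)\]
is tight, uniformly in $t$, in $K$ and over the box.

Before $\tau_i$ we have $\dot y^i=\beta_{ii}e^{x^i}$. Solving \eqref{id} gives, for $t\le\hat\tau_i$,
\begin{equation}\label{solve}
e^{y^i_t}=1+\beta_{ii}\int_0^te^{x^i_0+F^i_s}ds,\qquad e^{-x^i_t}=e^{-x^i_0-F^i_t}+\beta_{ii}\int_0^te^{F^i_s-F^i_t}ds .
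\end{equation}
Moreover, $y^i$ is nondecreasing and $y^i_s\ge x^i_0+F^i_s-\ln(L+1)$. Hence, for $t\le\zeta$,
\begin{align}
\Big|y^i_t-\sup_{s\le t\wedge\tau_i}(x^i_0+F^i_s)^+\Big|&\le C+\ln(1+t),\label{refl}\\
y^i_t&\le\bar a_it+\|\cE\|_t+C+\ln(1+t).\label{yup}
\end{align}

\begin{lemma}\label{tight}
Let $\f_{ij}>0$ and $\eps>0$. There is $\delta>0$ such that, for all $K\le\infty$, $|z|\le L$ and $t\ge0$,
\[\P_z\big(t<\hat\tau_i,\ Z^i_t<\delta\min(1,z_ie^{\f_{ij}t/2})\big)\le\eps .\]
\end{lemma}

\begin{proof}
Apply \eqref{yup} to $y^j$ on $[s,t]$. The increments of $\cE^j$ on this interval are at most $2R_t+2\eta(t-s)$. For small $\eta$, this gives $F^i_t-F^i_s\ge\frac12\f_{ij}(t-s)-C(1+R_t)$. By \eqref{solve}, $1/Z^i_t\le e^{C(1+R_t)}(1+e^{-\f_{ij}t/2}/z_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{uniform} and a coupling}

\begin{proof}[Proof of Theorem \ref{uniform}]
By symmetry, let $\f_{21}>0$. Since $x_0$ is bounded, \eqref{refl} reads
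\begin{equation}\label{sk}
y^i_t=\sup_{s\le t\wedge\tau_i}(\bar a_is-c_iy^j_s)+o_*(t).
\end{equation}
Suppose that $y^1_t\le ut+o_*(t)$ on $[0,\tau]$. Then \eqref{sk} gives $y^2_t\ge(\bar a_2-c_2u)^+t+o_*(t)$, and then $y^1_t\le\Psi(u)t+o_*(t)$, where
\[\Psi(u)=\big(\bar a_1-c_1(\bar a_2-c_2u)^+\big)^+ .\]
The same holds with the inequalities reversed. The map $\Psi$ is continuous and nondecreasing on $[0,\bar a_1]$. Iterating from $u=\bar a_1$ and from $u=0$ bounds the slope of $y^1$ by the largest and the smallest fixed point of $\Psi$.

Let $v_1$ be a fixed point. Then $v_2:=\bar a_2-c_2v_1\ge\f_{21}>0$ and $v_1=(\f_{12}+c_1c_2v_1)^+$. If $v_1=0$, then $\f_{12}\le0$. If $v_1>0$, then $dv_1=\f_{12}$ and $dv_2=\f_{21}$, which forces $d>0$ and $\f_{12}>0$. So the fixed point is unique, and $v_i=\beta_{ii}\z_i$. This proves \eqref{avg} on $[0,\tau]$. Since $\bar a_i-v_i-c_iv_j=\f_{ij}\wedge0$, identity \eqref{id} gives \eqref{logsize} on $[0,\tau]$.

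Suppose that $\f_{12}<0$. As $x^1\ge-\ln K$, we get $\tau\le2\ln K/|\f_{12}|$ with high probability. Then $x^2_\tau=o(\ln K)$, so $\tau=\tau_1<\tau_2$ with high probability.

For either sign of $\f_{12}$, we may thus assume that a type $i$ which outlives $\tau$ has $\f_{ij}\ge0$, that is, $\bar a_i-c_iv_j=v_i$. Inserting $y^j_s=v_j(s\wedge\tau)+o_*(s)$ in \eqref{sk} proves \eqref{avg} for all $t$, and \eqref{id} then gives \eqref{logsize}. The last claim follows from $x^i_{\tau_i}=-\ln K$.
\end{proof}

\begin{lemma}\label{couple}
Let $\f_{12},\f_{21}>0$ and let $\cC\subset(0,\infty)^2$ be compact. Two copies $Z,Z'$ started in $\cC$ can be coupled so that the following holds, uniformly in the starting points.
\begin{enumerate}
\item If $K=\infty$, then $\ln Z^i_t-\ln Z'^i_t\to0$ in probability for $i=1,2$.
\item For each $\eps>0$ there is $A$ such that, for large finite $K$, with probability at least $1-\eps$, both copies keep both types up to time $A\ln K$ and coincide from then on.
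\end{enumerate}
\end{lemma}

\begin{proof}
Use the same catastrophes and the same uniform variables for both copies. Let births of a given type occur simultaneously at the smaller of the two rates, and likewise for deaths. Since $d>0$, there are $w_1,w_2>0$ with $w_i\beta_{ii}>w_j\beta_{ji}$. Put $U=w_1u_1+w_2u_2$. Here $u_i=|\ln z_i-\ln z_i'|$ if $K=\infty$. Otherwise $u_i=|\mathcal H(n_i)-\mathcal H(n_i')|$, where $\mathcal H(n)=\sum_{k\le n}1/k$. Let $\underline z$ be the least of the four densities. When $\underline z>0$, we claim that
\begin{equation}\label{contr}
\cL u_i\le-\beta_{ii}|z_i-z_i'|+\beta_{ij}|z_j-z_j'|+\frac{\lambda_i}{K\underline z}\,u_i .
\end{equation}
This is clear for $K=\infty$. If $n_i=n_i'$, only unmatched deaths contribute, and they give $\beta_{ij}|z_j-z'_j|$. If $n_i<n_i'$, no transition reverses this order, and the three kinds of event contribute as follows.
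\begin{itemize}
\item Deaths give the unprimed minus the primed per capita death rate.
\item Births give $\lambda_i(n_i'-n_i)/((n_i+1)(n_i'+1))\le\lambda_iu_i/n_i$.
\item Catastrophes give a nonpositive term, because
\[\E[\mathcal H(B_i(k))-\mathcal H(B_i(k-1))\mid\Theta_i]=\frac{1-(1-\Theta_i)^k}k\le\frac1k .\]
\end{itemize}
This proves \eqref{contr}. Since $|z_i-z_i'|\ge\underline z\,u_i$, there is $b>0$ such that
\[U_t\exp\int_0^t\Big(b\,\underline z_s-\frac C{K\underline z_s}\Big)ds,\]
stopped at $\hat\tau\wedge\hat\tau'$, is a supermartingale.

By Lemma \ref{tight}, there is $\delta>0$ with $\P(s<\hat\tau\wedge\hat\tau',\ \underline z_s<\delta)\le\eps/4$ for all $s$. So, for each $t$, outside an event of probability $\eps/2$, either $\hat\tau\wedge\hat\tau'\le t$ or $\int_0^t\underline z_s\,ds\ge\delta t/2$. This proves (1).

For (2), take $t=A\ln K$ with $b\delta A>4$. By Theorem \ref{uniform}, with high probability $\underline z\ge K^{-1/2}$ on $[0,t]$. Hence, outside an event of probability $\eps/2+o(1)$, the exponential factor exceeds $K^2$. Distinct states in the box have $U\ge1/(CK)$, and Markov's inequality concludes.
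\end{proof}

\subsection{Proof of Theorem \ref{limit}}

Part (1) is the proof of Theorem \ref{uniform} with $K=\infty$. If $\f_{12},\f_{21}>0$, the laws of $Z_t$ are tight in $(0,\infty)^2$ by Lemma \ref{tight}. As $Z$ is Feller, a stationary law $\pi$ exists. Lemma \ref{couple}(1) gives uniqueness, and convergence uniformly over compact sets of starting points.

Let $E_i=\{y^j_\infty<\infty\}$. On $E_i$, \eqref{refl} and \eqref{id} give $y^i_t/t\to\bar a_i$ and $x^j_t/t\to\f_{ji}$. So $E_1$ and $E_2$ are disjoint, and type $i$ wins on $E_i$ if $\f_{ji}<0$.

\smallskip
\emph{Stability of an axis.} If $\f_{12}<0$, then $\P_z(E_2)\to1$ as $z_1\to0$ with $z_2$ bounded below. Indeed, as long as $y^1\le1$, \eqref{solve} gives $e^{y^2_t}\ge1+\delta\int_0^te^{\xi^2_u}du$ for some $\delta>0$. Hence
\[y^1_t\le\beta_{11}z_1\int_0^\infty e^{\xi^1_s}\Big(1+\delta\int_0^se^{\xi^2_u}du\Big)^{-c_1}ds .\]
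The integral is a.s.\ finite, so the right side is less than $1$ with probability tending to one. The symmetric statement holds for $E_1$.

\smallskip
\emph{Record times.} Fix $0<\alpha<\bar a_1\wedge\bar a_2$. Call an integer $n$ a record if $\xi^i_n-\xi^i_s\ge\alpha(n-s)$ for all real $s\le n$ and both $i$. The records $\varrho_1<\varrho_2<\cdots$ form a renewal sequence. By time reversal, $n$ is a record with probability at least $\P(\xi^i_s\ge\alpha s\ \forall s,i)$. This is positive, by the strong law and because an arbitrarily long initial interval may be free of catastrophes. By the renewal theorem, $\E[\varrho_1]<\infty$.

Choose $0<\eta\le|Z_0|$ such that the competition rates are at most $\alpha$ when $|z|\le\eta$. Then
\begin{equation}\label{rec}
|Z_{\varrho_n}|\ge\eta\qquad\text{for all }n .
\end{equation}
Otherwise, let $s\le\varrho_n$ be the last time at which $|Z_{s-}|\ge\eta$. The record property gives $Z^i_{\varrho_n}\ge Z^i_{s-}$ for both $i$, a contradiction.

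\smallskip
\emph{Parts (2) and (4).} Let $\f_{21}=0\ge\f_{12}$, so that $d\le0$ and $c_2>0$. By \eqref{id},
\begin{equation}\label{diff}
x^2_t-c_2x^1_t=x^2_0-c_2x^1_0+\Lambda^2_t+|d|\,y^2_t .
\end{equation}
By Wald's identity, $\Lambda^2_{\varrho_n}$ is a centred random walk, so it is bounded below along a subsequence. Along this subsequence, \eqref{rec} and \eqref{diff} keep $Z^2$ away from $0$. Since $\ln Z^2$ increases at bounded speed, $y^2_\infty=\infty$.

If $\f_{12}<0$, then $d<0$, and \eqref{diff} forces $Z^1\to0$ along the subsequence. So $\P_{Z_{\varrho_n}}(E_2)\to1$ along it. By L\'evy's zero--one law, $E_2$ holds a.s. This is (2).

If $\f_{12}=0$, then by symmetry neither type tends to $0$. Also $d=0$, so \eqref{rec} and \eqref{diff} give $x^1_{\varrho_n}=o(\varrho_n)$. Hence $(y^1_t+c_1y^2_t)/t\to\bar a_1$ along the records. The convergence holds for all $t$ by monotonicity, since $\varrho_{n+1}/\varrho_n\to1$. This is (4).

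\smallskip
\emph{Part (3).} Let $q(z)=1-\P_z(E_1\cup E_2)$. Let $\cS$ be the set of points of $(0,\infty)^2$ that are limits of sequences $z_n$ with $q(z_n)\to1$. It is relatively closed. By stability of the axes, it does not accumulate at a nonzero point of an axis.

Suppose that $q(Z_0)>0$. Off $E_1\cup E_2$ we have $q(Z_{\varrho_n})\to1$, by L\'evy's zero--one law. So, by \eqref{rec}, the trajectory has an accumulation point in $\cS$.

Let $\varphi$ be the flow of \eqref{ode}. The first catastrophe gives
\[1-q(z)\ge e^{-rt}\big(1-q(\varphi_tz)\big),\qquad1-q(z)=\int_0^\infty re^{-rt}\,\E\big[1-q(\Theta\varphi_tz)\big]dt,\]
where products of vectors are taken coordinatewise. The first relation shows that $\varphi_t\cS\subset\cS$. The second shows, after extracting a subsequence, that for $z\in\cS$ we have $\theta\varphi_tz\in\cS$ for almost every $(t,\theta)$. By closedness, $\theta\cS\subset\cS$ for every $\theta\in(0,1)^2$ in the support of $\kappa$.

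Put $g(z)=a_2\ln z_1-a_1\ln z_2$. Take such a $\theta$ and $z\in\cS$, and follow the flow from $\theta^kz$ until its norm reaches a small $\eta$. The norm grows exponentially and $|\dot g|\le C|z|$. So the end point lies in $\cS$ and has $g=kg(\theta)+O(1)$. If $g(\theta)\ne0$, these points accumulate on an axis, which is impossible. (This step adapts the accessibility argument of \cite{FMS}.)

Thus $\ln\Theta$ is a.s.\ a negative multiple of $a=(a_1,a_2)$, and $\bar a$ is a positive multiple of $a$. So \eqref{ode} is itself bistable, with an interior saddle $z^*$. Each of its orbits converges to an equilibrium, and the origin is repelling \cite{HS}. Hence every orbit started in $\cS$ converges to $z^*$, and $z^*\in\cS$.

Write $w_i=\ln(z_i/z_i^*)$ and $\tilde g=a_2w_1-a_1w_2$. Catastrophes leave $\tilde g$ unchanged. Along the flow,
\[\frac{d\tilde g}{dt}=b\,(e^{w_1}-e^{w_2}),\qquad b=(a_1\beta_{21}-a_2\beta_{11})z_1^*>0 .\]
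Suppose that $a_1>a_2$, and start the flow at $\theta z^*\in\cS$. At this point $\tilde g=0$ and $w_1<w_2$. At a first time when $w_1=w_2=w$, we would have $\tilde g<0$, hence $w>0$. This gives $\dot w_1-\dot w_2=(a_1-a_2)(1-e^w)<0$, which is absurd at such a time. So $\tilde g$ decreases strictly forever, and the orbit cannot converge to $z^*$. The case $a_1<a_2$ is symmetric.

Therefore $a_1=a_2$ and $\Theta_1=\Theta_2$ a.s. Now $\tilde g=a_1(w_1-w_2)$, and $|\tilde g|$ is nondecreasing along the flow and along $Z$. Hence $\cS\subset\{\tilde g=0\}$. Since $Z$ can accumulate in $\cS$, we get $\tilde g(Z_0)=0$. This is \eqref{exc}.

Conversely, under \eqref{exc} the ray through $Z_0$ is invariant. Each coordinate then solves a one-type equation, and part (1) gives its average. \qed

\subsection{Proof of Theorem \ref{life}}

We treat two types. For one type, the same proof applies with the other coordinate deleted.

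\smallskip
\emph{The exponential law.} Let $\phi_K(t)=\P(\tau>t)$ for the initial state $N_0=(K,K)$. By Lemma \ref{couple}(2), $\P_z(\tau>t)-\phi_K(t)\to0$, uniformly in $t$ and for $z$ in compact sets. By Lemmas \ref{box} and \ref{tight}, for each $\eps>0$ there is a compact $\cC$ with $\P(\tau>s,Z_s\notin\cC)\le\eps$ for all $s$ and all large $K$. The Markov property gives
\[\sup_{s,t}|\phi_K(s+t)-\phi_K(s)\phi_K(t)|\to0 .\]
The function $\phi_K$ is continuous, so we can choose $m_K$ with $\phi_K(m_K)=e^{-1}$. Then $\phi_K(tm_K)\to e^{-t}$ for rational $t$, hence for all $t$. This proves (1), and Theorem \ref{uniform} gives $m_K/\ln K\to\infty$.

For (3), apply the Markov property at time $t_K-T$. Unless $\tau$ has already occurred, the state at that time is in $\cC$, outside an event of probability $\eps$. Let $K\to\infty$, using convergence on $[0,T]$, and then let $T\to\infty$. We get $\E[f(Z_{t_K})-\pi(f);\tau>t_K]\to0$ for every bounded continuous $f$, which proves (3).

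Now let $\f_{ji}<0<\f_{ij}$. At time $2\ln K/|\f_{ji}|$, type $i$ is alone with high probability, by Theorem \ref{uniform}. Its density is then tight in $(0,\infty)$, by Lemma \ref{tight}. This time is $o(m_K^{(i)})$, so the last claim follows from the one-type result.

\smallskip
\emph{Powers of the densities.} It remains to find the exponent. Fix $i$. For $p>0$ and $q\ge0$, put
\[\psi(p,q)=\ln\E[e^{-p\xi^i_1+q\xi^j_1}]=-pa_i+qa_j+r\big(\E[\Theta_i^{-p}\Theta_j^q]-1\big).\]
By convexity, $\psi(p,0)<0$ for $p<\gamma_i$, and $\psi(p,0)\in(0,\infty]$ for $p>\gamma_i$. The same holds for $\psi(p,c_ip)$ with $\gamma_{ij}$. Let
\[\bar z=(1+n_1,1+n_2)/K,\qquad A_0=\bar z_i^{-p},\qquad A_1=\bar z_i^{-p}\bar z_j^{c_ip}.\]
If $\E[\Theta_i^{-p}]<\infty$, then \eqref{bin} and dominated convergence give, uniformly in the box,
\begin{align}
\cL A_0/A_0&=\psi(p,0)+p\beta_{ii}z_i+p\beta_{ij}z_j+o(1)&&\text{as }n_i\to\infty,\label{A0}\\
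\cL A_1/A_1&=\psi(p,c_ip)+pd\beta_{ii}z_i+o(1)&&\text{as }n_1\wedge n_2\to\infty,\label{A1}
\end{align}
and both ratios are bounded everywhere in the box. The terms in $z_j$ cancel in \eqref{A1} because $c_i\beta_{jj}=\beta_{ij}$. Without the moment condition, both ratios are still bounded below. By Fatou's lemma, their lower limits are then at least $\psi(p,0)$ and $\psi(p,c_ip)$.

\smallskip
\emph{Upper bound.} Let $p>\gamma$. For some $i$ and some $A\in\{A_0,A_1\}$, there are $M,\delta>0$ such that $\cL A\ge\delta A$ when $n_1\wedge n_2\ge M$. In the box, $A\le CK^p$ and $\cL A\ge-CK^p$. Dynkin's formula and \eqref{occ} give
\[\E\int_0^{\hat\tau}A(N_s)\,ds\le CK^p .\]
In the box we also have $A\ge(z_j-\z_j/2)/C$. By \eqref{avg}, the integral is at least $\tau/C$ with high probability. So $\tau/K^p$ is tight.

\smallskip
\emph{Lower bound.} We show that, for $0<p<\gamma_i\wedge\gamma_{ij}$, large $K$ and every stopping time $T\le\hat\tau_i$,
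\begin{equation}\label{mom}
K^p\,\P(\tau_i\le T)+\E\int_0^T(Z^i_s)^{-p}ds\le C(1+\E[T]).
\end{equation}
Taking $T=\hat\tau\wedge K^{p'}$ with $p'<p<\gamma$ then gives $\P(\tau\le K^{p'})\to0$, which completes the proof of (2). If $\gamma=0$, no lower bound is needed.

Suppose first that $c_i>0$. For every $\eps>0$, we have $z_jA_0\le\eps A_0+C_\eps A_1$ in the box. So there are $\delta,M>0$ such that, when $n_i\ge M$,
\[\cL A_0\le(-3\delta+Cz_i)A_0+C_1A_1,\qquad\cL A_1\le(-3\delta+Cz_i)A_1+C(M/K)^{c_ip}A_0 .\]
The last term covers the states with $n_j<M$. Put $V=A_0+(C_1/\delta)A_1$. If $c_i=0$, put $V=A_0$ instead. For large $K$ and $n_i\ge M$,
\[\cL V\le(-2\delta+Cz_i)V\le-\delta V+C,\]
because $V$ is bounded where $z_i$ is bounded below.

Let $\sigma$ be the first time at which $N^i<M$. At that time $V\ge(K/M)^p$, so Dynkin's formula gives $K^p\P(\sigma\le T)\le C(1+\E[T])$. By \eqref{occ}, the mean time spent in $\{1\le n_i<M\}$ before $T$ is at most $C\P(\sigma\le T)$. On that set, $\cL V+\delta V\le CK^p$. A second use of Dynkin's formula gives $\E\int_0^TV\,ds\le C(1+\E[T])$. This proves \eqref{mom}. \qed

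\subsection{Proof of Proposition \ref{pref}}

We apply Dynkin's formula to $h(z_1,n_2)$. This function is harmonic once the competition exerted by type $2$ and the demographic noise of type $1$ are removed.

\smallskip
\emph{The occupation measure.} From any state of the box, Lemma \ref{tight} at time $C\ln K$ and Theorem \ref{life} give $\P(\hat\tau>2m_K)\le1/2$ for large $K$. So $\hat\tau/m_K$ has uniformly exponential tails, and $\E[\hat\tau]\sim m_K$. Define
\[\nu_K(f)=\frac1{\E[\hat\tau]}\,\E\int_0^{\hat\tau}f(Z_s)\,ds .\]
By Theorem \ref{life}(3) and dominated convergence, $\nu_K\to\pi$ weakly. Fix $p_1\in(\gamma,\gamma_1\wedge\gamma_{12})$. By \eqref{mom}, for every $0<p<\gamma$,
\begin{equation}\label{nu}
\nu_K(z_2^{-p})\le C,\qquad\nu_K(z_1^{-p_1})\le C,\qquad\P(\tau_1\le\hat\tau)\to0 .
\end{equation}

\smallskip
\emph{The function $h$.} Write $\partial=z\,d/dz$ and $\nabla h(z,n)=n\big(h(z,n-1)-h(z,n)\big)$. With $f_n(u)=(1-e^{-u})^n$, formula \eqref{h} gives
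\[h=\E[f_n(\ln\lambda_2I)],\qquad\nabla h=\E[f_n'(\ln\lambda_2I)].\]
For $u\ge0$, we have $f_n+|f_n'|+|f_n''|\le C\exp(-ne^{-u}/2)$. Also $0\le\partial\ln I\le c_2$ and $|\partial^2\ln I|\le C$. By Lemma \ref{tail}, $x^\gamma\P(I(z)>x)$ has a finite positive limit, and $I(z)$ is nondecreasing in $z$. Hence, for $z\le L+1$,
\begin{equation}\label{hb}
h+\nabla h+|\partial h|+|\partial^2h|+|\partial\nabla h|\le C(1+n)^{-\gamma},\qquad0\le\partial h\le c_2\nabla h .
\end{equation}
The same tail estimate gives $n^\gamma h\to H>0$ and $n^\gamma\nabla h\to\gamma H$. By \eqref{hb}, these limits are locally uniform in $z>0$, the function $H$ is $C^1$, and $n^\gamma\partial h\to\partial H$ locally uniformly. Moreover $\partial H\le c_2\gamma H$.

\smallskip
\emph{The generator.} Since $h$ is harmonic for the pair $(Z^1,X)$ of Section \ref{model},
\[\cL h=z_2\big(\beta_{22}\nabla h-\beta_{12}\partial h\big)+\mathcal R .\]
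The remainder $\mathcal R$ has two parts. The first is the Taylor remainder for births and deaths of type $1$. By \eqref{hb}, it is at most $Cn_2^{-\gamma}/n_1$. The second is
\[r\,\E\big[h(B_1(n_1)/K,B_2(n_2))-h(\Theta_1z_1,B_2(n_2))\big].\]
By \eqref{hb}, \eqref{bin} and the binomial variance, its modulus is at most
\[Cn_2^{-\gamma}\,\E\big[\Theta_2^{-\gamma}\min\big(1,(n_1\Theta_1)^{-1/2}\big)\big].\]
H\"older's inequality gives $|\mathcal R|\le Cn_2^{-\gamma}n_1^{-\alpha}$ for some $\alpha>0$. Choose $\delta>0$ with $(1-\delta)p_1>\gamma$, and then $0<p<\gamma$ with $p+\alpha\delta>\gamma$. By \eqref{nu},
\[\nu_K(|\mathcal R|)\le CK^{-\alpha\delta}\nu_K(n_2^{-p})+C\nu_K(n_1<K^\delta)\le CK^{-\alpha\delta-p}+CK^{-(1-\delta)p_1}=o(K^{-\gamma}).\]

The main term of $\cL h$, multiplied by $K^\gamma$, converges locally uniformly to
\[\Phi(z)=z_2^{1-\gamma}\big(\gamma\beta_{22}H(z_1)-\beta_{12}\partial H(z_1)\big)\ge d\gamma\beta_{22}\,z_2^{1-\gamma}H(z_1)>0 .\]
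It is dominated by $Cz_2^{1-\gamma}$, which is uniformly integrable under $\nu_K$ by \eqref{nu}. Hence $K^\gamma\nu_K(\cL h)\to\pi(\Phi)\in(0,\infty)$.

Finally, $h$ tends to $0$ at the initial state. With high probability $\hat\tau=\tau_2$, and then $h=1$ at time $\hat\tau$. Dynkin's formula gives $\E[\hat\tau]\,\nu_K(\cL h)\to1$, which is the claim. For one type, use $h(0,n)$, for which $\mathcal R=0$. \qed

\subsection{Proofs of the results of Section \ref{secmut}}

\begin{proof}[Proof of Proposition \ref{invasion}]
On a bounded time interval, $N^2$ is dominated by a Yule process. So $Z^{1,K}$ converges to the one-type limit, and the per capita death rates of $N^2$ and $X$ differ by $o(1)$. The two processes can therefore be coupled to agree on that interval with high probability. If $\f_{21}\le0$, then $X$ dies out a.s., and the first claim follows.

Let $\f_{21}>0$. Fix $0<\eps<z$ so small that $\alpha_1=\bar a_1-\beta_{12}\eps$ and $\alpha_2=\f_{21}-\beta_{22}\eps$ are positive. Put $T=\tT_\eps$.

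\smallskip
\emph{Step 1: the probability of reaching $\eps K$.} From any state of the box with $1\le N^2_0<\eps K$, \eqref{id} and \eqref{yup} give, for $t\le T\wedge\hat\tau_2$,
\begin{equation}\label{grow}
\alpha_2t-C\big(1+\ln(1+t)+\|\cE\|_t\big)\le x^2_t-x^2_0\le\bar a_2t+\|\cE\|_t .
\end{equation}
By Lemma \ref{noise}, once $N^2$ has reached a large level $M$, it reaches $\eps K$ with probability close to one, uniformly for large $K$. As in \eqref{occ}, the process $X$ either dies out or exceeds every level. So $\P(T<\infty)\to1-h(z_0,1)>0$. From now on we work on the event $\{T<\infty\}$.

\smallskip
\emph{Step 2: the time taken.} By \eqref{grow}, $T\le(1+o(1))\ln K/\alpha_2$ in probability. For $s\le t\le T\wedge\tau_1$,
\begin{equation}\label{res}
F^1_t-F^1_s\ge\alpha_1(t-s)-|\cE^1_t-\cE^1_s| .
\end{equation}
So \eqref{solve} gives $x^1_t=o_*(t)$ on this interval, and $\tau_1>T$ with high probability. Then $y^1_t\ge\alpha_1t+o_*(t)$, and for $t\le T$,
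\begin{equation}\label{sand}
\alpha_2t+o_*(t)\le\ln N^2_t\le(\f_{21}+c_2\beta_{12}\eps)t+o_*(t).
\end{equation}

\smallskip
\emph{Step 3: the resident at time $T$.} Let $S_k$ be the first time at which $N^2\ge\eps Ke^{-2^k}$, and let $k_1$ be the least $k$ with $S_k=0$. For $k\le k_1$, the increase of $x^2$ between $S_k$ and $T$ lies in $[2^{k-1}-1,2^k+1]$. Fix a power of two $A>2/\alpha_2$, put $b=1/(4\bar a_2)$, and let $\eta$ be small. By Lemma \ref{noise} and the strong Markov property, the bounds
\[\max_i\sup_{u\le A2^k}|\cE^i_{S_k+u}-\cE^i_{S_k}|\le\eta2^k,\qquad k_0\le k\le k_1,\]
hold outside an event whose probability tends to $0$ as $k_0\to\infty$, uniformly in $K$. When they hold and $k_0$ is large, \eqref{grow} applied from $S_k$ gives $b2^k\le T-S_k\le A2^k$.

For $s\le T$, take the least $k\ge k_0$ with $S_k\le s$. If $k>k_0$, then $T-s\ge b2^{k-1}$. In all cases,
\[|\cE^1_T-\cE^1_s|\le2\eta2^k\le2\eta2^{k_0}+(4\eta/b)(T-s).\]
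If $4\eta/b<\alpha_1/2$, then \eqref{res} and \eqref{solve} bound $1/Z^1_T$ by a constant that does not depend on $K$. So $Z_T$ is tight in $(0,\infty)^2$.

\smallskip
\emph{Step 4: conclusion.} Apply Theorem \ref{uniform} from time $T$. Since $z<\z_2$, \eqref{avg} shows that $\tT_z-T$ is tight. In particular, the events $\{T<\infty\}$ and $\{\tT_z<\infty\}$ differ by an event of vanishing probability. By \eqref{logsize}, $Z_{\tT_z}$ is tight in $(0,\infty)^2$. As $\eps$ is arbitrarily small, \eqref{sand} gives $\tT_z/\ln K\to1/\f_{21}$. The limits of the exponents follow from Step 2 before time $T$, and from \eqref{logsize} after it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\f_{21}>0$. By Proposition \ref{invasion} and the strong Markov property, Theorems \ref{uniform} and \ref{life} apply to the process restarted at $\tT_z$. This gives (3).

For (2), measure time from $\tT_z$, and let $\f_{12}>0$. If $t_K=o(m_K)$, then $\tau>t_K$ with high probability, and \eqref{avg} gives the limit $\z$. Otherwise, along a subsequence, $\P^K_z(\tau\le t_K/2)$ is bounded below. On this event, the type $i$ that dies first has average at most $\z_i/2+o(1)$, so the convergence fails. If $\f_{12}<0$, the same argument applies with $\tau_2$ and $m^{(2)}_K$. If $\f_{12}=0$, use $\tau/\ln K\to\infty$.

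Let $\f_{21}\le0$. At a large fixed time, the mutant is extinct with probability close to one, and the resident density is tight in $(0,\infty)$. The same argument, with the one-type results, gives (1).
\end{proof}

\appendix
\section{A tail estimate for L\'evy processes}

We use the following results of Goldie \cite[Theorems 2.3 and 4.1, Lemma 9.4]{Goldie}; the second goes back to Kesten. Let $\Pi>0$ satisfy $\E[\Pi^\gamma]=1$ and $\E[\Pi^\gamma\ln^+\Pi]<\infty$, with $\ln\Pi$ non-arithmetic. Let $J\ge0$, and let $J'$ be a copy of $J$ independent of $\Pi$.
\begin{enumerate}
\item[(a)] If $\E|J^\gamma-(\Pi J')^\gamma|<\infty$, then $x^\gamma\P(J>x)$ has a finite limit as $x\to\infty$.
\item[(b)] If $J=Q+\Pi J'$, where $Q>0$, $\E[Q^\gamma]<\infty$ and $(Q,\Pi)$ is independent of $J'$, then $x^\gamma\P(J>x)$ has a finite positive limit.
\end{enumerate}
For branching processes in i.i.d.\ environments, the resulting power decay of extinction probabilities goes back to Grey and Lu \cite{GL}.

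\begin{lemma}\label{tail}
Under the hypotheses of Proposition \ref{pref}, $x^\gamma\P(I(z)>x)$ has a finite positive limit for each $z>0$. Under the one-type hypothesis, the same holds for $I(0)$, with exponent $\gamma_2$.
\end{lemma}

\begin{proof}
Take $i=2$ in the definition of $\psi$, and put $c=c_2$ and $c'=(c-1)^+$. The process $\xi^2$ has nonzero drift, so it is not lattice. Changing the unit of time, we may assume that the relevant one of $\xi^2_1$ and $\Lambda^2_1$ is non-arithmetic.

For integer $k$, we have $1+G_k\le C(1+k)\max_{m\le k}e^{\xi^1_m}$, the maximum being over integers. Bounding the maximum by a sum gives, for $0\le q'\le q$,
\begin{equation}\label{gm}
\E\Big[\big(e^{-\xi^2_k+q'\xi^1_k}(1+G_k)^{q-q'}\big)^p\Big]\le C(1+k)^C\exp\big(k\max\{\psi(p,pq'),\psi(p,pq)\}\big).
\end{equation}
Put
\[J_q=\int_0^\infty e^{-\xi^2_s}(1+G_s)^q\,ds\le C\sum_{k\ge1}e^{-\xi^2_k}(1+G_k)^q .\]
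By \eqref{gm}, $J_q\in L^p$ whenever $\psi(p,0)<0$ and $\psi(p,pq)<0$. We write $J_q^{(k)}$ for the copy of $J_q$ built from the catastrophes after time $k$.

\smallskip
\emph{Case $\gamma=\gamma_{21}$.} Here $\psi(\gamma,0)<0=\psi(\gamma,\gamma c)$. By convexity and continuity, $J_{c'}\in L^{p'}$ for some $p'>\gamma$, which we may take smaller than $\gamma_2$. Also $J_c\in L^p$ for all $p<\gamma$.

For bounded $b,b'\ge0$ and all $u\ge0$, we have $|(b+u)^c-(b'+u)^c|\le C(1+u)^{c'}$. Split $J_c$ at time $1$, and note that $G_1$ and $e^{\xi^1_1}$ are bounded. With $\Pi=e^{-\Lambda^2_1}$, we get
\[|J_c-\Pi J_c^{(1)}|\le Ce^{-\xi^2_1}\big(1+J^{(1)}_{c'}\big)\in L^{p'} .\]
The hypothesis of (a) follows, by subadditivity if $\gamma\le1$ and by H\"older's inequality if $\gamma>1$. The limit is positive, because $CJ_c\ge\int_0^\infty e^{-\Lambda^2_s}ds$ and (b) applies to this integral. Finally, $|I(z)-(\beta_{11}z)^cJ_c|\le C_zJ_{c'}$, and this difference does not affect the tail.

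\smallskip
\emph{Case $\gamma=\gamma_2$.} By (b), $x^\gamma\P(J_0>x)\to C_0\in(0,\infty)$. Since $I(0)=J_0$, this also settles the one-type claim. Let $I_k$ be $I(z)$ with $G_s$ replaced by $G_{s\wedge k}$. Then
\[I_k=\int_0^kW_s\,ds+W_kJ_0^{(k)} .\]
Both $W_k$ and the integral lie in $L^\gamma$. By independence and dominated convergence, $x^\gamma\P(I_k>x)\to C_0\E[W_k^\gamma]>0$.

Since $G_{k+1}-G_k\le Ce^{\xi^1_k}\le C'(1+G_k)$, we have
\[0\le I_{k+1}-I_k\le Ce^{-\xi^2_k+(c-c')\xi^1_k}(1+G_k)^{c'}J_0^{(k)} .\]
Now $\psi(\gamma,0)=0>\psi(\gamma,\gamma c)$, so $\psi(\gamma,\gamma q)<0$ for $0<q\le c$. By \eqref{gm}, $\sup_xx^\gamma\P(I_{k+1}-I_k>x)$ decays exponentially in $k$. Splitting $x$ into pieces $x/(2m^2)$, $m\ge k$, shows that $\sup_xx^\gamma\P(I(z)-I_k>x)\to0$ as $k\to\infty$. Hence $x^\gamma\P(I(z)>x)$ converges to the finite increasing limit of $C_0\E[W_k^\gamma]$.
\end{proof}

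\end{document}
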